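\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\def\Gc{{\mathcal{G}}}
\def\Cc{{\mathcal{C}}}
\def\ZZ{{\mathbb{Z}}}
\def\PP{{\mathbb{P}}}
\def\KK{{\mathbb{K}}}
\def\FF{{\mathbb{F}}}
\def\dd{{\mathbf{d}}}

\begin{document}

\begin{frontmatter}

\title{On the degree of Noether's irreducibility forms\\ in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper deals with the degree of the equations that define the reducible polynomials of degree $d$. Ruppert's bound $d^2-1$ is known when the characteristic is zero or exceeds $d(d-1)$, while the bound available over an arbitrary field is Kaltofen's $12d^6$. We construct integer forms of degree less than $d^2(1+2\log_2 d)$ that work over every field. We also show that degree $d^2-1$ cannot be avoided when $d$ is a power of the characteristic, so that the optimal exponent is $2$. A similar count gives an effective Bertini theorem of degree $O(d^2\log d)$ in every characteristic, instead of $O(d^4)$.
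\end{abstract}

\begin{keyword}
Absolute irreducibility \sep Noether forms \sep Cartier operator \sep pencil of algebraic curves \sep Bertini's theorem
\end{keyword}

\end{frontmatter}

\section*{Introduction}

The reducible polynomials of a given degree form an algebraic set. Our aim is to find the degree of the equations needed to define this set, up to a logarithmic factor, with no assumption on the characteristic.

\medskip

Let $\KK$ be an algebraically closed field of characteristic $p\geq 0$ and let $n,d\geq 2$. We call a polynomial $F\in\KK[X_1,\dots,X_n]$ of degree at most $d$ \emph{degenerate} if it is reducible or if $\deg(F)<d$. Equivalently, its homogenization in degree $d$ is a product of two forms of positive degrees. A \emph{system of Noether forms} over $\KK$ is a finite family of homogeneous polynomials in the coefficients of $F$ whose common zeros are exactly the degenerate polynomials. Noether \cite{No} proved that there is a \emph{universal} system, that is, one with integer coefficients that is a system of Noether forms over every $\KK$. Its degree controls how often an absolutely irreducible polynomial becomes reducible under specialization.

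\medskip

Classical elimination gives very large degrees, see \cite[Chapter V]{Sc}. In characteristic zero, Ruppert \cite{Ru} obtained the bound $d^2-1$ from the minors of a linear map whose kernel consists of closed differential forms. Gao \cite{Ga} extended the underlying criterion to large characteristic, $p>d(d-1)$ being sufficient. For a universal system, Kaltofen \cite{Ka} proved the bound $12d^6$. To our knowledge this bound has not been improved for $0<p\leq d(d-1)$, where Ruppert's criterion is false in general. It is the one used in that range to count rational points over global function fields \cite{Ve,PS}. On the other hand, Lorenzini \cite{Lo} showed that a pencil of plane curves of degree $d$ with irreducible general member has at most $d^2-1$ reducible members in every characteristic. This makes it natural to ask whether the exponent $2$ persists for Noether forms.

\medskip

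The first main result of this paper is that it does. We prove in Section \ref{noether} that, in any number of variables, there is a universal system of degree less than
$$B(d)=d^2(1+2\log_2 d).$$
In a given characteristic $p>0$, its members of degree at most
$$B_p(d)=d^2+d-1+2\Big(1-\frac1p\Big)\,d(d-1)\,\big\lfloor \log_p \big(d(d-1)\big)\big\rfloor$$
already suffice. Conversely, we prove that if $d$ is a power of $p$, then every system over $\KK$ contains a form of degree at least $d^2-1$. The optimal exponent of $d$ is thus $2$ in each positive characteristic, and for $d=p$ the two bounds differ by a factor less than $3$. We do not know whether the logarithm can be removed for small $p$.

Our starting point is the method of Bus\'e and Ch\`eze \cite{BC}, itself built on \cite{Ru}. They replace a pencil of curves by a pencil of Ruppert matrices, and compare the degree of the minors with their orders of vanishing at the reducible members. In characteristic $p$ the kernel of Ruppert's map contains extra forms, whose residues are non-constant $p$-th powers. In Section \ref{divided} we remove them by adding rows that are defined over $\ZZ$ and that test the iterates of the Cartier operator. A row of level $i$ has degree $2p^i-1$, but at most $d^2/p^i$ such rows are needed, so each level costs only $O(d^2)$. The lower bound comes from reading the comparison of \cite{BC} in the opposite direction.

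The use of the Cartier operator to recognize logarithmic derivatives is classical. It enters factorization algorithms through the work of Niederreiter \cite{Ni} and Lecerf \cite{Le2}, see also \cite{We}. The equations used there are linear only over $\FF_p$, whereas we need equations that are linear over $\KK$ and lift to $\ZZ$. The special role of Hasse derivatives of order $p^i$ is familiar from \cite{SV}.

The second main result, proved in Section \ref{bertini}, concerns plane sections of an irreducible hypersurface. Among the planes through a transversal line, those with a reducible section satisfy an equation of degree at most $d(d-1)(1+\ln(d-1))$, whatever the characteristic. The previous bounds are $O(d^4)$ in general \cite{Ka,CM} and $O(d^2)$ for $p=0$ or $p>d(d-1)$ \cite{Le1}. We deduce an improvement of the explicit Lang--Weil estimate of Cafure and Matera \cite{CM}.

\subsection*{Notations}
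The field $\KK$ is algebraically closed of characteristic $p\geq0$, and $d\geq2$. We write $\KK[X,Y]_{\leq e}$ for the polynomials of total degree at most $e$, and we identify this space with the space $V_e$ of forms of degree $e$ in $X,Y,Z$. The Hasse derivatives of $\varphi\in\KK(X,Y)$ are defined by
$$\varphi(X+U,Y+V)=\sum_{i,j\geq0}D^{(i,j)}(\varphi)\,U^iV^j.$$
We set $B_0(d)=d^2+d-1$.

\section{Divided powers of Ruppert's linear map}\label{divided}

Let $E=\KK[X,Y]_{\leq d-1}\times\KK[X,Y]_{\leq d-1}$, a space of dimension $d(d+1)$. Given a nonzero $f\in\KK[X,Y]_{\leq d}$, we attach to $(G,H)\in E$ the differential form
$$\omega=\frac{G\,\dd X+H\,\dd Y}{f}.$$

\begin{Def}
For every integer $m\geq1$, the linear map $\Gc^{(m)}(f)$ is defined on $E$ by
$$\Gc^{(m)}(f)(G,H)=f^{2m}\left(D^{(m-1,m)}\Big(\frac Gf\Big)-D^{(m,m-1)}\Big(\frac Hf\Big)\right).$$
\end{Def}

For $m=1$ this is the map denoted $\Gc_d(f)$ in \cite{BC}, and it vanishes exactly when $\omega$ is closed. In characteristic zero we have
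\begin{equation}\label{charzero}
\Gc^{(m)}(f)(G,H)=\frac{f^{2m}}{m!\,(m-1)!}\;\partial_X^{m-1}\partial_Y^{m-1}\left(\partial_Y\Big(\frac Gf\Big)-\partial_X\Big(\frac Hf\Big)\right),
\end{equation}
so the maps with $m>1$ carry no new information there.

\begin{Lem}\label{integral}
The expression $\Gc^{(m)}(f)(G,H)$ is a polynomial with integer coefficients in $X$, $Y$ and the coefficients of $f$, $G$, $H$. It is homogeneous of degree $2m-1$ in the coefficients of $f$. Moreover, if $f=gh$, then
$$\Gc^{(m)}(f)(h\,\partial_Xg,\;h\,\partial_Yg)=0.$$
\end{Lem}

\begin{proof}
Put $\delta=f(X,Y)-f(X+U,Y+V)$, which lies in the ideal $(U,V)$. Modulo $(U,V)^{2m}$ we have
$$\frac{f(X,Y)^{2m}}{f(X+U,Y+V)}\equiv\sum_{k=0}^{2m-1}f(X,Y)^{2m-1-k}\,\delta^k.$$
Multiply by $G(X+U,Y+V)$ or by $H(X+U,Y+V)$ and extract a coefficient of total order $2m-1$ in $U,V$. This gives the first two assertions.

The last assertion is then a polynomial identity over $\ZZ$ in the coefficients of $g$ and $h$, so it can be checked in characteristic zero. There it follows from \eqref{charzero}, because $\omega=\dd g/g$ is closed.
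\end{proof}

For the rest of this section, $f$ is irreducible of degree $d$ and $C$ is the curve $f=0$. One of the partial derivatives of $f$ is nonzero, since otherwise $f$ would be a $p$-th power. Exchanging $X$ with $Y$ and $G$ with $H$ only changes the sign of $\Gc^{(m)}$, so we may assume that $\partial_Yf\neq0$. For degree reasons, $f$ does not divide $\partial_Yf$.

\medskip

We will use local expansions. Let $(s,t)$ be local coordinates at a point $P$ of the affine plane, with $t=f$ if $P\in C$. A 1-form $\eta$ that is regular outside $C$ has an expansion with coefficients in $\KK[[s,t]][1/t]$, which we write as
\begin{equation}\label{expansion}
\eta=\sum_{\alpha,\beta}\Big(a_{\alpha,\beta}\frac{\dd s}{s}+b_{\alpha,\beta}\frac{\dd t}{t}\Big)s^\alpha t^\beta .
\end{equation}
This form is closed if and only if
\begin{equation}\label{closed}
\alpha\, b_{\alpha,\beta}=\beta\, a_{\alpha,\beta}\quad\text{for all }\alpha,\beta.
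\end{equation}
When $p>0$, the Cartier operator $\Cc$ sends a closed 1-form on $\mathbb{A}^2_\KK\setminus C$ to a 1-form on $\mathbb{A}^2_\KK\setminus C$, which need not be closed. It does not depend on coordinates, and in any expansion \eqref{expansion} it is given by
\begin{equation}\label{cartier}
\Cc\eta=\sum_{\alpha,\beta}\Big(a_{p\alpha,p\beta}^{1/p}\frac{\dd s}{s}+b_{p\alpha,p\beta}^{1/p}\frac{\dd t}{t}\Big)s^\alpha t^\beta .
\end{equation}
We refer to \cite[Theorem 7.2]{Katz} for its construction. Formula \eqref{cartier} follows from the rules $\Cc(c^p\eta)=c\,\Cc\eta$, $\Cc(\dd c)=0$ and $\Cc(\dd c/c)=\dd c/c$. Indeed, by \eqref{closed}, the terms with $(\alpha,\beta)\not\equiv(0,0)$ modulo $p$ add up to an exact form.

We set $E_1=\ker\Gc^{(1)}(f)$ and, when $p>0$,
$$E_i=\bigcap_{j=0}^{i-1}\ker\Gc^{(p^j)}(f)\qquad(i\geq1).$$

\begin{Lem}\label{iterates}
Assume that $p>0$. If $(G,H)\in E_i$, then the forms $\omega,\Cc\omega,\dots,\Cc^{i-1}\omega$ are defined and closed.
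\end{Lem}

\begin{proof}
Let $j<i$ and suppose, by induction, that $\Cc^j\omega$ is defined. Put $m=p^j$. Choose $P\notin C$ and expand $\omega$ in the coordinates $s=X-X(P)$, $t=Y-Y(P)$. Then
$$a_{m,m}=D^{(m-1,m)}(G/f)(P),\qquad b_{m,m}=D^{(m,m-1)}(H/f)(P).$$
These two values are equal, because $\Gc^{(m)}(f)(G,H)=0$. By \eqref{cartier}, the value at $P$ of the 2-form $\dd(\Cc^j\omega)$ is
$$\big(b_{m,m}^{1/m}-a_{m,m}^{1/m}\big)\,\dd s\wedge\dd t=0.$$
Since $P$ is arbitrary outside $C$, the form $\Cc^j\omega$ is closed.
\end{proof}

The \emph{residue} of $(G,H)$ is the class $\rho$ of $H/\partial_Yf$ in the function field $\KK(C)$.

\begin{Lem}\label{residue}
The linear map $(G,H)\mapsto\rho$ is injective on $E_1$. If $p=0$ and $(G,H)\in E_1$, then $\rho$ is constant. If $p>0$ and $(G,H)\in E_i$, then $\rho$ is a $p^i$-th power in $\KK(C)$.
\end{Lem}

\begin{proof}
Let $(G,H)\in E_1$ have residue zero. Then $f$ divides $H$, so $H=0$. As $\omega$ is closed, we get $f\,\partial_YG=G\,\partial_Yf$. Hence $f$ divides $G$, and $G=0$.

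Next, choose $P\in C$ with $\partial_Yf(P)\neq0$ and expand $\omega$ in the coordinates $s=X-X(P)$, $t=f$. Since $\dd Y=(\dd t-\partial_Xf\,\dd s)/\partial_Yf$, the coefficient of $\dd t/t$ in $\omega$ is $H/\partial_Yf$. The expansion of $\rho$ at $P$ is therefore
$$\rho=\sum_{\alpha\geq0}b_{\alpha,0}\,s^\alpha .$$
If $p=0$, then \eqref{closed} gives $b_{\alpha,0}=0$ for $\alpha>0$, and $\rho$ is constant.

Suppose that $p>0$ and $(G,H)\in E_i$. Let $\alpha=p^j\alpha'$ with $j<i$ and $\alpha'$ prime to $p$. By Lemma \ref{iterates} the form $\Cc^j\omega$ is closed. Its relation \eqref{closed} of index $(\alpha',0)$ reads $\alpha'\,b_{\alpha,0}^{1/p^j}=0$, so that $b_{\alpha,0}=0$. Thus $\rho\in\KK[[s^{p^i}]]$. Now $s$ is a separating variable of $\KK(C)$, so an element of $\KK(C)$ whose derivative with respect to $s$ vanishes is a $p$-th power. Applying this $i$ times proves the last assertion.
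\end{proof}

We can now state the estimate on which the next section rests.

\begin{Thm}\label{dimension}
Let $f\in\KK[X,Y]$ be irreducible of degree $d$. If $p=0$, then $\dim_\KK E_1=1$. If $p>0$, then for all $i\geq1$
$$1\leq\dim_\KK E_i\leq1+\left\lfloor\frac{d(d-1)}{p^i}\right\rfloor .$$
\end{Thm}

\begin{proof}
By Lemma \ref{integral}, every $E_i$ contains the nonzero couple $(\partial_Xf,\partial_Yf)$. The case $p=0$, which is due to Ruppert, then follows from Lemma \ref{residue}.

Assume that $p>0$, and let $\widetilde C$ be the normalization of the projective closure of $C$. Seen as an element of $V_{d-1}$, the polynomial $\partial_Yf$ cuts out on $\widetilde C$ an effective divisor $\Delta$ of degree $d(d-1)$. As $H$ also belongs to $V_{d-1}$, we have $\mathrm{div}(\rho)\geq-\Delta$.

If $(G,H)\in E_i$, then $\rho=u^{p^i}$ for a unique $u\in\KK(C)$. This function lies in the Riemann--Roch space of the effective divisor $\lfloor\Delta/p^i\rfloor$, whose dimension is at most $1+\lfloor d(d-1)/p^i\rfloor$. The map $(G,H)\mapsto u$ is injective, and it is semilinear with respect to an automorphism of $\KK$. The bound follows.
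\end{proof}

\begin{Rem}
The maps of higher order are really needed. Take $d=p^e$ and $f=Y^d-Y+X$, which is irreducible. The form
$$\omega=(Y-X)\frac{\dd f}{f}=Y^d\,\frac{\dd f}{f}-\dd f$$
comes from an element of $E$. It is closed, and so is $\Cc^j\omega=Y^{d/p^j}\dd f/f$ for $1\leq j<e$. The computation in the proof of Lemma \ref{iterates} then shows that this element lies in $E_e$. Hence $\dim_\KK E_e\geq2$.
\end{Rem}

\section{An upper bound for the degree of Noether's forms}\label{noether}

The rows of our matrices will have different degrees. The next lemma, which is used again in Section \ref{bertini}, selects a minor of small degree.

\begin{Lem}\label{greedy}
Let $M$ be a matrix over $\KK$ with $N$ columns and of rank $N-1$, each row of which carries a positive integer weight. For $h\geq1$, let $W_h\subset\KK^N$ be the common kernel of the rows of weight less than $h$. Then $M$ has a nonzero $(N-1)$-minor whose rows have total weight
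$$\sum_{h\geq1}\big(\dim_\KK W_h-1\big).$$
\end{Lem}

\begin{proof}
Go through the rows by increasing weight, and keep a row if it is independent of those already kept. In the end $N-1$ rows are kept, and exactly $N-\dim_\KK W_h$ of them have weight less than $h$. So $\dim_\KK W_h-1$ of them have weight at least $h$. It remains to sum over $h$.
\end{proof}

Let ${\rm M}(f)$ be the matrix obtained by stacking the matrices, in monomial bases, of the maps $\Gc^{(m)}(f)$ for $1\leq m\leq d(d-1)$. It has $d(d+1)$ columns. We give the weight $2m-1$ to the rows that come from $\Gc^{(m)}(f)$. By Lemma \ref{integral}, a minor of ${\rm M}(f)$ is an integer form in the coefficients of $f$, of degree equal to the total weight of its rows. Let $\mathcal{N}_d$ be the family of the minors of size $d(d+1)-1$ whose total weight is less than $B(d)$.

\begin{Thm}\label{upper}
The family $\mathcal{N}_d$ is a universal system of Noether forms in two variables. More precisely, if $f\in\KK[X,Y]_{\leq d}$ is degenerate, then every member of $\mathcal{N}_d$ vanishes at $f$. Otherwise, some member of $\mathcal{N}_d$ of degree at most $B_p(d)$ does not vanish at $f$.
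\end{Thm}

\begin{proof}
Fix $1\leq e\leq d-1$, and let $g$ and $h$ be the generic polynomials of degrees $e$ and $d-e$ in characteristic zero. By Lemma \ref{integral}, the kernel of ${\rm M}(gh)$ contains
$$(h\,\partial_Xg,\;h\,\partial_Yg)\quad\text{and}\quad(g\,\partial_Xh,\;g\,\partial_Yh).$$
These couples are linearly independent, because $g$ divides the second one and not the first. Hence every minor of size $d(d+1)-1$ of ${\rm M}(gh)$ is zero, as a polynomial over $\ZZ$ in the coefficients of $g$ and $h$. Every degenerate polynomial over $\KK$ is a specialization of such a product. This proves the first assertion.

Now let $f$ be irreducible of degree $d$. We use the spaces $W_h$ of Lemma \ref{greedy} for the matrix ${\rm M}(f)$. They all contain $(\partial_Xf,\partial_Yf)$, and $W_1=E$ has dimension $d^2+d$. If $p=0$, then $W_h$ has dimension $1$ for $h\geq2$ by Theorem \ref{dimension}. We get a nonzero minor of degree $B_0(d)$.

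If $p>0$, put $k=\lfloor\log_p(d(d-1))\rfloor$. The matrix contains the rows of $\Gc^{(p^j)}(f)$ for all $j\leq k$. Therefore
$$W_h\subset E_i\quad\text{whenever }1\leq i\leq k+1\text{ and }h\geq2p^{i-1}.$$
By Theorem \ref{dimension}, $E_{k+1}$ has dimension $1$. So ${\rm M}(f)$ has corank $1$, and $\dim_\KK W_h=1$ for $h\geq2p^k$. We group the other values $h\geq2$ into the intervals $2p^{i-1}\leq h<2p^i$. Lemma \ref{greedy} and Theorem \ref{dimension} then provide a nonzero minor of degree at most
$$d^2+d-1+\sum_{i=1}^{k}2\,(p^i-p^{i-1})\,\frac{d(d-1)}{p^i}=B_p(d).$$

Finally we check that this minor belongs to $\mathcal{N}_d$. Every prime $p$ satisfies $2(1-1/p)\leq\log_2p$, and $k\log_2p\leq2\log_2d$. Hence, in all cases,
$$B_p(d)\leq d^2+d-1+2d(d-1)\log_2d<B(d).\qedhere$$
\end{proof}

If $p=0$ or $p>d(d-1)$, then only the rows of $\Gc^{(1)}(f)$ are used and the degree is $d^2+d-1$. Ruppert reaches $d^2-1$ by passing to a subspace of $E$ that does not contain $(\partial_Xf,\partial_Yf)$. We have not done so because his subspace does contain this couple when $p$ divides $d$. Note also that $B_p(d)=O(d^2/\varepsilon)$ as soon as $p\geq d^{\varepsilon}$, for $0<\varepsilon\leq 1$.

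\medskip

We turn to the optimality of Theorem \ref{upper}. In \cite{BC}, the minors of Ruppert's matrix are shown to vanish to high order at a curve with many components. For unions of lines, this property is shared by every equation of the degenerate locus.

\begin{Lem}\label{order}
Let $\Phi$ be a nonzero polynomial function on $V_d$ that vanishes at all degenerate forms. Then $\Phi$ vanishes to order at least $d-1$ at every product of $d$ linear forms.
\end{Lem}

\begin{proof}
Vanishing to order at least $d-1$ is a closed condition. So we may consider a product $f_0=l_1\cdots l_d$ of distinct lines, no three of which are concurrent. Write
$$\Phi(f_0+w)=\Phi_k(w)+(\text{terms of degree}>k\text{ in }w),$$
where $\Phi_k$ is a nonzero form of degree $k$.

Let $I$ be a nonempty proper subset of $\{1,\dots,d\}$. Put $g=\prod_{i\in I}l_i$ and $h=f_0/g$. For all forms $g'$ and $h'$ of the same degrees as $g$ and $h$, the polynomial $\Phi\big((g+\varepsilon g')(h+\varepsilon h')\big)$ in $\varepsilon$ is zero. Its coefficient of $\varepsilon^k$ gives
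\begin{equation}\label{tangent}
\Phi_k(g'h+gh')=0.
\end{equation}

The $\binom d2$ forms $L_{ij}=f_0/(l_il_j)$, $i<j$, are linearly independent, as one sees by evaluating them at the points $l_i=l_j=0$. They are thus a basis of $V_{d-2}$, and every element of $V_d$ can be written $\sum Q_{ij}L_{ij}$ with $Q_{ij}\in V_2$. Consequently
$$\Psi=\Phi_k\Big(\sum_{i<j}Q_{ij}L_{ij}\Big)$$
is a nonzero form of degree $k$ in the coefficients of the $Q_{ij}$. If $i$ and $j$ both lie in $I$, then $h$ divides $L_{ij}$. If neither does, then $g$ divides $L_{ij}$. By \eqref{tangent}, $\Psi$ becomes zero when we set $Q_{ij}=0$ for all the pairs that are separated by $I$.

Choose a monomial of $\Psi$, and join $i$ to $j$ whenever this monomial involves a coefficient of $Q_{ij}$. We have just seen that every nonempty proper subset $I$ is joined to its complement. The resulting graph on $d$ vertices is connected and has at most $k$ edges. Hence $k\geq d-1$.
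\end{proof}

We apply this lemma to the pencil attached to the classical net formed by all the lines of the affine plane over $\FF_d$.

\begin{Thm}\label{lower}
Assume that $p>0$ and that $d$ is a power of $p$. Then every system of Noether forms over $\KK$, in any number $n\geq2$ of variables, contains a form of degree at least $d^2-1$.
\end{Thm}

\begin{proof}
A system in $n$ variables restricts to a system in two variables, so we may assume that $n=2$. Consider the pencil
$$f_{\lambda,\mu}=\lambda\,(X^d-X)+\mu\,(Y^d-Y).$$
If $\lambda,\mu\in\FF_d$ are not both zero, then $f_{\lambda,\mu}=\prod_{c\in\FF_d}(\lambda X+\mu Y-c)$. If $\tau\notin\FF_d$ and $U=Y+\tau X$, then
$$f_{\tau^d,1}=U^d-U+(\tau-\tau^d)X.$$
This polynomial is irreducible of degree $d$, since it is linear in $X$ with a nonzero constant coefficient in the coordinates $X,U$.

So some form $\Phi$ of the system is nonzero on the pencil. By Lemma \ref{order}, the binary form $\Phi(f_{\lambda,\mu})$ vanishes to order at least $d-1$ at each of the $d+1$ points of $\PP^1(\FF_d)$. Its degree is therefore at least $d^2-1$.
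\end{proof}

In particular, a universal system has degree at least $d^2-1$ whenever $d$ is a prime power.

\medskip

We end this section with the case of several variables. As in \cite{Ru,Ka}, it reduces to two variables by taking plane sections.

\begin{Thm}\label{nvar}
For all $n,d\geq2$ there is a universal system of Noether forms in $n$ variables of degree less than $d^2(1+2\log_2d)$. In characteristic $p$, its members of degree at most $B_p(d)$ already form a system.
\end{Thm}

\begin{proof}
Let $u,v,a$ be three vectors of $n$ indeterminates, and put $f=F(u+Xa+Yv)$. The coefficients of $f$ are linear forms in those of $F$, with coefficients in $\ZZ[u,v,a]$. For $\Phi\in\mathcal{N}_d$, expand $\Phi(f)$ as a polynomial in $u,v,a$. Its coefficients are integer forms of degree $\deg(\Phi)$ in the coefficients of $F$, and we take all of them.

If $F$ is degenerate, then so is $f$ for all $u,v,a\in\KK^n$, and these forms vanish at $F$. Otherwise, $f$ is irreducible of degree $d$ for some $u,v,a\in\KK^n$. This is Bertini's theorem, and it also follows from Corollary \ref{proba} below, whose proof is independent of the present one. By Theorem \ref{upper}, we then have $\Phi(f)\neq0$ for some $\Phi$ of degree at most $B_p(d)$.
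\end{proof}

Evaluating a suitable form gives the following specialization theorem, for which \cite{Ka} yields the bound $12d^6e$.

\begin{Cor}
Let $k$ be any field. Let $F\in k[T][X_1,\dots,X_n]$ have degree $d$ in the $X_i$ and degree at most $e$ in $T$, and be absolutely irreducible over $k(T)$. Consider the monic primes of $k[T]$ modulo which $F$ is not absolutely irreducible of degree $d$. The sum of their degrees is at most $e\,d^2(1+2\log_2d)$.
\end{Cor}

\begin{proof}
Choose a form $\Phi$ of Theorem \ref{nvar} with $\Phi(F)\neq0$. All these primes divide $\Phi(F)$, which has degree at most $e\deg(\Phi)$.
\end{proof}

\section{Exploiting plane sections through a line}\label{bertini}

Substituting a plane section of $F$ into the forms of Theorem \ref{upper} gives equations of degree $O(d^3\log d)$ in the parameters of the plane. We now save a factor $d$. For that purpose we use Lecerf's matrix \cite{Le1}, which has only $d$ columns and whose unknowns are the residues at the points of a fixed line. In small characteristic its rows have to be taken up to order $d(d-1)$, as in \cite{BHKS}. The new point is that few rows of high order are needed, just as in Theorem \ref{dimension}.

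\begin{Thm}\label{sections}
Let $F\in\KK[X_1,\dots,X_n]$ be irreducible of degree $d$. Let $u,v\in\KK^n$ be such that $F(u+Yv)$ has $d$ distinct roots. There is a nonzero form $\Theta$ on $\KK^n$, of degree at most
$$d(d-1)\big(1+\ln(d-1)\big),$$
such that $F(u+Xa+Yv)$ is irreducible of degree $d$ whenever $\Theta(a)\neq0$.
\end{Thm}

This bound is optimal up to the logarithm, by an example from \cite{Le1}. Take $F=Y^d+X_1^{d-1}Y-X_2^{d-1}-1$ and the line $X_1=X_2=0$, and assume that $p$ does not divide $d(d-1)$. The section $X_1=a_1X$, $X_2=a_2X$ is divisible by $Y-\zeta$ when $\zeta^d=1$ and $\zeta a_1^{d-1}=a_2^{d-1}$. This happens for $d(d-1)$ planes.

\begin{proof}
Let $T=(T_1,\dots,T_n)$, and scale $\widetilde F(T,Y)=F(u+T+Yv)$ so that it is monic in $Y$. This polynomial is irreducible, since it is obtained from $F$ by an affine change of the $n+1$ variables. By Hensel's lemma,
$$\widetilde F=\prod_{i=1}^d\big(Y-\varphi_i(T)\big)\quad\text{with }\varphi_i\in\KK[[T]].$$
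For $a\in\KK^n$, put $f_a=\widetilde F(Xa,Y)$. It is monic in $Y$ and has total degree $d$. Each of its factors is, up to a scalar, a product $\prod_{i\in I}(Y-\varphi_i(Xa))$, and has total degree $|I|$.

We first observe that some $f_a$ is irreducible. For a nonempty proper subset $I$, the vectors $a$ for which the above product has degree at most $d$ in $X$ form a Zariski closed set. If every $f_a$ were reducible, one of these finitely many sets would be all of $\KK^n$. Then $\prod_{i\in I}(Y-\varphi_i(T))$ would be a polynomial, and hence a proper factor of $\widetilde F$.

For $\ell\in\KK^d$, define
$$H_\ell=\sum_{i=1}^d\ell_i\,\frac{f_a}{Y-\varphi_i(Xa)}\ \in\KK[[X]][Y].$$
Let ${\rm L}(a)$ be the matrix of the linear forms that send $\ell$ to the coefficient of $X^hY^j$ in $H_\ell$, for
$$1\leq h\leq d(d-1),\qquad 0\leq j\leq d-1,\qquad h+j\geq d.$$
The entries of the row $(h,j)$ are forms of degree $h$ in $a$, and we give this row the weight $h$. If $g$ is the factor of $f_a$ attached to $I$ and $\ell$ is the indicator vector of $I$, then $H_\ell=(f_a/g)\,\partial_Yg$ has total degree at most $d-1$. So the kernel of ${\rm L}(a)$ always contains $(1,\dots,1)$, and all the $(d-1)$-minors of ${\rm L}(a)$ vanish when $f_a$ is reducible.

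Now fix $a$ with $f_a$ irreducible, and consider the spaces $W_h$ of Lemma \ref{greedy} for ${\rm L}(a)$. We claim that
\begin{equation}\label{fewrows}
\dim_\KK W_h\leq 1+\left\lfloor\frac{d(d-1)}{h}\right\rfloor\quad\text{for }d<h\leq d(d-1)+1.
\end{equation}
Denote the right-hand side by $r$, so that $r\leq d$ and $rh>d(d-1)$. Let $\ell\in W_h$. Then $H_\ell$ is congruent modulo $X^h$ to a polynomial $H$ of total degree at most $d-1$. Therefore
\begin{equation}\label{branch}
H\big(X,\varphi_i(Xa)\big)\equiv\ell_i\,\partial_Yf_a\big(X,\varphi_i(Xa)\big)\pmod{X^h}\qquad(1\leq i\leq d).
\end{equation}
Suppose that $\ell_1=\dots=\ell_r=0$. Then $H$ meets $f_a$ with multiplicity at least $h$ at $r$ distinct points. Since $rh>d(d-1)$ and $f_a$ is irreducible, B\'ezout's theorem forces $H=0$. Setting $X=0$ in \eqref{branch}, we get $\ell=0$. Thus $W_h$ embeds in $\KK^r$, which proves \eqref{fewrows}.

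Taking $h=d(d-1)+1$ shows that ${\rm L}(a)$ has rank $d-1$. For $h\leq d$ we use the trivial bound $\dim_\KK W_h\leq d$. By Lemma \ref{greedy}, some $(d-1)$-minor $\Theta$ is nonzero at $a$ and has degree at most
$$d(d-1)+\sum_{h=d+1}^{d(d-1)}\frac{d(d-1)}{h}\leq d(d-1)\big(1+\ln(d-1)\big).\qedhere$$
\end{proof}

From now on we put $\kappa=d^2(3+\ln d)$.

\begin{Cor}\label{proba}
Let $F\in\KK[X_1,\dots,X_n]$ be irreducible of degree $d$, and let $S$ be a finite nonempty subset of $\KK$. If $u,v,a$ are independent and uniform in $S^n$, then $F(u+Xa+Yv)$ is degenerate with probability at most $\kappa/|S|$.
\end{Cor}

\begin{proof}
Let $R(u,v)$ be the resultant of $F(u+Yv)$ and its derivative in $Y$, taken in formal degrees $d$ and $d-1$. It has degree at most $d(2d-1)$, and the hypothesis of Theorem \ref{sections} holds wherever it does not vanish.

The polynomial $R$ is nonzero. Indeed, $F$ is not a $p$-th power, so we can choose $v$ such that the leading form of $F$ does not vanish at $v$ and the derivative of $F$ along $v$ is nonzero. Then $F(T+Yv)$ is irreducible and separable of degree $d$ over $\KK(T)$, whence $R(T,v)\neq0$.

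It remains to apply the Schwartz--Zippel lemma to $R$ and then, for fixed $u$ and $v$, to $\Theta$. The two degrees add up to at most $\kappa$.
\end{proof}

We close with an application to finite fields. Cafure and Matera \cite{CM} proved the estimate below with $c=5d^{13/3}$ for all $q$. For $q>15d^{13/3}$, Slavov \cite{Sl} has sharper estimates than ours, and we borrow from him the use of the variance.

\begin{Cor}
Let $F\in\FF_q[X_1,\dots,X_n]$ be absolutely irreducible of degree $d$, and let $N$ be its number of zeros in $\FF_q^n$. Then
$$|N-q^{n-1}|\leq(d-1)(d-2)\,q^{n-3/2}+c\,q^{n-2},$$
where one can take $c=2d^3(3+\ln d)$ for all $q$, and $c=d+\sqrt{2d\kappa}$ for $q\geq2\kappa$.
\end{Cor}

\begin{proof}
We always have $0\leq N\leq dq^{n-1}$. If $q<2\kappa$, this gives $|N-q^{n-1}|\leq2d\kappa\,q^{n-2}$. Since $d+\sqrt{2d\kappa}\leq2d\kappa$, only the case $q\geq2\kappa$ remains.

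Take $u,v,a$ independent and uniform in $\FF_q^n$, and let $\xi$ be the number of zeros of $F(u+Xa+Yv)$ in $\FF_q^2$. The $q^2$ points $u+xa+yv$ are uniform and pairwise independent. So $\xi$ has mean $\bar\xi=N/q^{n-2}\leq dq$ and variance at most $\bar\xi$.

Let $A$ be the event that the section is absolutely irreducible of degree $d$. By Corollary \ref{proba}, its complement has probability $\varepsilon\leq\kappa/q\leq1/2$. The Cauchy--Schwarz inequality gives
$$\big|\mathbb{E}(\xi\mid A)-\bar\xi\,\big|=\frac{|\mathrm{Cov}(\xi,1_A)|}{1-\varepsilon}\leq\sqrt{\frac{\bar\xi\,\varepsilon}{1-\varepsilon}}\leq\sqrt{2d\kappa}.$$
The number of rational points of an absolutely irreducible projective plane curve of degree $d$ differs from $q+1$ by at most $(d-1)(d-2)\sqrt q$, see \cite{AP}. At most $d$ of these points lie at infinity. On $A$ we therefore have $|\xi-q|\leq(d-1)(d-2)\sqrt q+d$. Adding the two estimates and multiplying by $q^{n-2}$ completes the proof.
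\end{proof}

\end{document}
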